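\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\poly}[1]{\langle #1\rangle}
\newcommand{\gate}[1]{\mathsf{#1}}
\newcommand{\flip}[1]{\mathsf{flip}_{#1}}
\newcommand{\coin}{\mathsf{coin}}
\newcommand{\obs}{\mathsf{obs}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathsf{T}}

\title{Complete Axiomatisations of Equivalence for\\ Discrete Probabilistic Programs over Any Set of Coins}
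\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We axiomatise equivalence of discrete probabilistic programs whose coins take their biases from an arbitrary set $P$. This extends the completeness theorem of Piedeleu, Torres-Ruiz, Silva and Zanasi, in which all real biases are available. Our theories are purely equational and treat conditioning both with and without normalisation. When the biases range over a subring of the reals, they contain a single arithmetic schema, which involves no division. We then ask when finitely many equations suffice. For the unnormalised semantics they do for every finite set of algebraic biases, and for any finite set of biases after adding one suitable coin, but they do not for a certain pair of coins. For the normalised semantics they never do.
\end{abstract}

\section{Introduction}

A discrete probabilistic program tosses biased coins, computes with the outcomes, and may condition on what it sees. Piedeleu, Torres-Ruiz, Silva and Zanasi~\cite{ptsz} translated such programs, written in the style of \emph{Dice}~\cite{dice}, into circuits. They gave an equational theory that relates two circuits exactly when their substochastic matrices are proportional.

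Their language has a coin for every real bias. Three of their axiom schemas (E2, E3 and F7) compute new biases by division, so the theory does not restrict to a language with fewer coins, such as one with dyadic constants or with a few fixed sources of randomness. Even a single coin, however, gives rise to non-trivial equivalences.

\begin{example}\label{ex:third}
Both programs below return \texttt{true} with probability $4/9$.
\begin{verbatim}
   let x = flip 1/3 in let y = flip 1/3 in x xor y
   let x = flip 1/3 in let y = flip 1/3 in not (x or y)
\end{verbatim}
We will see that this one equation, together with laws valid for all biases, implies every equivalence between conditioning-free programs over this coin.
\end{example}

\begin{example}\label{ex:vn}
Let \texttt{t} be an unknown bias. The first program below is von Neumann's simulation of a fair coin.
\begin{verbatim}
   let x = flip t in let y = flip t in observe (x xor y); x
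   let x = flip t in let y = flip t in observe (x xor y); flip 1/2
\end{verbatim}
The programs agree even before normalisation. We will derive this without assigning a value to \texttt{t}.
\end{example}

Later axiomatisations of these circuits also use all real biases. Di Giorgio, Soboci\'nski and Voorneveld~\cite{dsv} and Bonchi and Cioffo~\cite{bc1} gave alternative theories for the conditioning-free fragment. The unnormalised semantics, left open in~\cite{ptsz}, was axiomatised by Bonchi and Cioffo~\cite{bc2} in the larger language of tape diagrams, with a cancellation rule that is not an equation. Finite theories are known in settings with only uniform choice: see Comfort's presentation of matrices over $\mathbb N$~\cite{comfort} and Rischel's axioms for a fair coin~\cite{rischel}. In universal algebra, the identities of a single operation $px+(1-p)y$ were studied by Fajtlowicz and Mycielski~\cite{fm} and Szendrei~\cite{szendrei}. We claim no priority for the one-coin case read in that setting.

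\paragraph{Methodology}
We first treat biases as indeterminates, so that a circuit denotes a matrix of polynomials. Numerical coincidences between biases then become rewriting steps on these polynomials. The difficulty is that probabilities cannot be subtracted: a step may need probability mass that the circuit does not have. We prove a cancellation lemma which allows a circuit to borrow this mass from copies of itself, placed in other branches of a random choice.

\paragraph{Outline and main contributions}
Section~\ref{sec:syntax} defines circuits and three equivalences: \emph{causal} (no conditioning), \emph{exact} (equal matrices) and \emph{projective} (proportional matrices). A \emph{coin identity} is an equation between conditioning-free circuits with no input and one output, as in Example~\ref{ex:third}. The theory $\T_P$ consists of Boolean algebra and two laws for each coin.

\begin{maintheorem}
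Let $P\subseteq(0,1)$ be a non-empty set of biases.
\begin{enumerate}
\item $\T_P$ and the valid coin identities axiomatise causal equivalence. Four more equations give exact equivalence, and one further schema gives projective equivalence. If $P=R\cap(0,1)$ for a subring $R\subseteq\mathbb R$, the coin identities can be replaced by the schema
\[
\mathtt{if}\ \flip r\ \mathtt{then}\ \flip p\ \mathtt{else}\ \flip q\;=\;\flip{rp+(1-r)q}.
\]
\item Let $P$ be finite. Causal and exact equivalence are finitely axiomatisable if $P$ consists of algebraic numbers or is a singleton. In every case there is a bias $q$ such that they are finitely axiomatisable over $P\cup\{q\}$.
\item There is a two-element set $P$ for which neither is finitely axiomatisable. Projective equivalence is not finitely axiomatisable for any $P$.
\end{enumerate}
\end{maintheorem}

Part~1 is proved in Sections~\ref{sec:causal} and~\ref{sec:obs}, where we also allow unknown biases. The equivalences axiomatised in~\cite{ptsz} are its causal and projective cases for $R=\mathbb R$. Parts~2 and~3 are proved in Section~\ref{sec:finite}.

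\section{Syntax and Semantics}\label{sec:syntax}

\subsection{Syntax}

Fix a non-empty set $P\subseteq(0,1)$. Following~\cite{ptsz}, \emph{circuits} are built by sequential composition $c;d$ and parallel composition $c\otimes d$ from identities, wire crossings and the generators
\begin{gather}
\gate{copy}:1\to2\qquad \gate{del}:1\to0\qquad \gate{and}:2\to1\qquad \gate{not}:1\to1\qquad \gate{true}:0\to1\label{eq:bool}\\
\flip p:0\to1\quad(p\in P)\label{eq:flip}\\
\gate{cond}:2\to1.
\end{gather}
They are taken modulo the laws of symmetric monoidal categories. A circuit is \emph{Boolean} if it uses only~\eqref{eq:bool}, and \emph{causal} if it uses only~\eqref{eq:bool} and~\eqref{eq:flip}. We abbreviate
\[
\flip1:=\gate{true},\qquad \flip0:=\gate{true};\gate{not},\qquad \obs:=(\id_1\otimes\gate{true});\gate{cond};\gate{del}.
\]

Let $\B=\{0,1\}$. Every function $\B^m\to\B^n$ is computed by a Boolean circuit. Moreover, there is a finite set $\mathsf{Bool}$ of equations under which two Boolean circuits are provably equal exactly when they compute the same function~\cite[\S3.3.1]{ptsz}. We therefore specify Boolean circuits by their functions. In particular, $\gate{if}(g,x,y)$ is $x$ when $g=1$ and $y$ otherwise, and $\gate{cswap}(g,x,y)$ is $(y,x)$ when $g=1$ and $(x,y)$ otherwise.

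\subsection{Semantics}

\paragraph{Matrices.}
A circuit $c:m\to n$ denotes a matrix with entries $\sem c(y|x)$, for $x\in\B^m$ and $y\in\B^n$. A Boolean generator denotes the $0/1$ matrix of its function. The coin $\flip p$ gives $1$ probability $p$ and $0$ probability $1-p$. The entry $\sem{\gate{cond}}(y|x_1,x_2)$ is $1$ if $y=x_1=x_2$ and $0$ otherwise. The two compositions denote the matrix and Kronecker products.

Circuits $c,d$ are \emph{exactly equivalent} if $\sem c=\sem d$, and \emph{projectively equivalent} if $\sem c=\lambda\sem d$ for some $\lambda>0$. \emph{Causal equivalence} is exact equivalence of causal circuits. A set of equations \emph{axiomatises} one of these relations if it generates it as a congruence for $;$ and $\otimes$.

\paragraph{Polynomials.}
Let $A=\mathbb Z[X_p:p\in P]$ and write $\bar f=1-f$. The \emph{literals} are the polynomials $X_p$ and $\bar X_p$, and a \emph{weight} is a finite, possibly empty, product of literals. Let $S\subseteq A$ be the semiring of finite sums of weights, including $0$. We order $A$ by
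\[
f\le g\quad\text{iff}\quad g-f\in S,
\]
and we order vectors entrywise. \emph{All inequalities between polynomials refer to this order.}

An \emph{event} is a polynomial $u$ with $0\le u\le1$. Events are closed under $u\mapsto\bar u$, and under products because $1-uv=\bar u+u\bar v$. Hence weights are events, and each element of $S$ lies below some integer.

The \emph{polynomial semantics} $\poly c$ is defined like $\sem c$, with $X_p$ in place of $p$. Its entries lie in $S$, and its columns sum to $1$ when $c$ is causal. The ring map $\ev:A\to\mathbb R$ given by $X_p\mapsto p$ sends $\poly c$ to $\sem c$. It is strictly positive on $S\setminus\{0\}$.

\section{An Axiomatisation of Causal Circuits}\label{sec:causal}

\subsection{Equational Theory}

The theory $\T_P$ consists of $\mathsf{Bool}$ and, for each $p\in P$, the equations
\begin{align}
\flip p;\gate{del}&=\id_0,\tag{Del}\\
(\id_1\otimes\flip p\otimes\flip p);\gate{cswap}&=\gate{del}\otimes\flip p\otimes\flip p.\tag{Exch}
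\end{align}
Call $P$ \emph{closed} if $rp+(1-r)q\in P\cup\{0,1\}$ whenever $r\in P$ and $p,q\in P\cup\{0,1\}$. For example, $R\cap(0,1)$ is closed for every subring $R\subseteq\mathbb R$. For closed $P$ and such $r,p,q$ we also consider
\begin{equation}
(\flip r\otimes\flip p\otimes\flip q);\gate{if}=\flip{rp+(1-r)q}.\tag{Mix}
\end{equation}
These laws relate to earlier ones as follows.
\begin{itemize}
\item (Del) is axiom D3 of~\cite{ptsz}.
\item (Exch) says that two tosses of one coin are exchangeable, even when other data decide whether to exchange them. It is a circuit form of the medial law~\cite{fm}, called interchange in~\cite{rischel}.
\item (Mix) is a derived law in~\cite[\S3.3.1]{ptsz}. Here it takes the place of both Bayesian inversion (E2) and reweighted associativity (E3).
\end{itemize}

\subsection{Soundness}

\begin{theorem}[Soundness]
Equations derivable from $\T_P$ hold for $\poly\cdot$, and hence for $\sem\cdot$. The equations \textup{(Mix)} hold for $\sem\cdot$.
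\end{theorem}
\begin{proof}
Both semantics are compositional, so we only check the axioms. (Del) states that $X_p+\bar X_p=1$. On both sides of (Exch), and for either input, the outputs $11,10,01,00$ have weights $X_p^2,X_p\bar X_p,X_p\bar X_p,\bar X_p^2$. (Mix) is the law of total probability.
\end{proof}

\subsection{Completeness}

The proof has three stages.
\begin{enumerate}
\item We show that $\T_P$ is complete for the polynomial semantics, and that coin identities justify certain rewriting steps on columns.
\item We prove the cancellation lemma for this rewriting.
\item We deduce that two columns are provably equal when their entries are.
\end{enumerate}

\subsubsection{Preliminaries}

The first stage follows a known pattern. See~\cite{fm} for a transcendental weight, and~\cite{beta} for the use of Bernstein polynomials with coins of unknown bias.

\begin{proposition}[Polynomial completeness]\label{prop:free}
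For causal $c,d:m\to n$, if $\poly c=\poly d$ then $\T_P$ derives $c=d$. Every $\B^n\times\B^m$ matrix over $S$ whose columns sum to $1$ is $\poly c$ for some causal $c$.
\end{proposition}
\begin{proof}
By adding discarded coins with (Del), we may assume that both circuits toss each of $p_1,\dots,p_k$ exactly $D$ times, and no other coin. Moving the coins to the front gives $c=(\id_m\otimes\kappa);b$ and $d=(\id_m\otimes\kappa);b'$, where $\kappa$ is the parallel composite of the $kD$ coins and $b,b'$ are Boolean. An outcome $\omega\in\B^{kD}$ in which coin $p_i$ shows $j_i$ ones has weight
\[
\wt(\omega)=\prod_i X_{p_i}^{\,j_i}\bar X_{p_i}^{\,D-j_i},
\]
and $\poly c(y|x)$ is the sum of $\wt(\omega)$ over the outcomes with $b(x,\omega)=y$. These $(D+1)^k$ Bernstein polynomials are linearly independent over $\mathbb R$. So for each $x$ and $y$, the functions $b(x,-)$ and $b'(x,-)$ send equally many outcomes of each weight to $y$. Therefore $b'=\pi;b$ for a permutation $\pi$ of $\B^m\times\B^{kD}$ preserving $x$ and $\wt(\omega)$.

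Outcomes of equal weight are connected by exchanges of two tosses of the same coin, and the transpositions along the edges of a connected graph generate the symmetric group. Hence $\pi$ is a product of transpositions $\sigma$ of $(x_0,\omega_0)$ with $(x_0,\omega_1)$, where $\omega_1$ arises from $\omega_0$ by exchanging two tosses $i,j$ of one coin. Such a $\sigma$ is a $\gate{cswap}$ on wires $i,j$. Its guard tests that $x=x_0$ and that $\omega$ agrees with $\omega_0$ outside $i,j$. As the guard does not read wires $i,j$, (Exch) and $\mathsf{Bool}$ give $(\id_m\otimes\kappa);\sigma=\id_m\otimes\kappa$. Thus $c=d$.

For the second claim, multiply weights by factors $X_p+\bar X_p$ to write all entries as sums of Bernstein polynomials with common $k$ and $D$. Each column sums to $1=\sum_\omega\wt(\omega)$. By linear independence, each Bernstein polynomial therefore occurs in the column as often as there are outcomes of that weight. Assigning outcomes to occurrences defines $b(x,-)$.
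\end{proof}

For each event $u$ there is thus a causal circuit $\coin(u):0\to1$ giving $1$ the weight $u$, and it is unique modulo $\T_P$. We identify the coin identity $\coin(u)=\coin(v)$ with the pair $(u,v)$. It is \emph{valid} if $\ev u=\ev v$. We always assume that a set $E$ of coin identities contains $(v,u)$ and $(\bar u,\bar v)$ along with $(u,v)$. This changes neither the theory $\T_P+E$ nor the finiteness of $E$.

\begin{definition}[Steps and domination]
Fix $E$ and a finite set $Y$, and let $e_y$ be the unit vectors of $S^Y$. The relation $\sim$ on $S^Y$ is the equivalence generated by the \emph{steps}
\[
\rho+h\,(ue_y+\bar ue_{y'})\;\sim\;\rho+h\,(ve_y+\bar ve_{y'}),
\]
where $\rho\in S^Y$, $h\in S$, $(u,v)\in E$ and $y,y'\in Y$. For $a,b\in S^Y$ we write $a\preceq b$, and say that $b$ \emph{dominates} $a$, if $a+\rho\sim Nb$ for some $\rho\in S^Y$ and $N\in\mathbb N$.
\end{definition}

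The following consequences of the definition are used freely. The relation $\sim$ preserves the sum of the entries. Both $\sim$ and $\preceq$ are transitive and compatible with addition and with multiplication by elements of $S$. The set of vectors dominated by a fixed $b$ contains $b$. It is closed under $\sim$, sums and passing to smaller vectors of $S^Y$, and hence under multiplication by elements of $S$.

\begin{lemma}[Steps are derivable]\label{lem:lift}
If $c,d:m\to n$ are causal and $\poly c(-|x)\sim\poly d(-|x)$ for all $x$, then $\T_P+E$ derives $c=d$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:free}, all intermediate matrices come from circuits. So it suffices to treat one step, in the column of one input $x_0$. Choose a causal $c':m\to1+n$ whose only non-zero polynomial entries are among
\[
\poly{c'}(0,w|x)=\poly c(w|x)\ \ (x\ne x_0),\qquad
\poly{c'}(0,w|x_0)=\rho_w,\qquad
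\poly{c'}(1,0^n|x_0)=h.
\]
This is possible since the columns sum to $1$. Let $b$ be Boolean, with $b(0,w,g)=w$, $b(1,w,1)=y$ and $b(1,w,0)=y'$. Then
\[
c=(c'\otimes\coin(u));b=(c'\otimes\coin(v));b=d,
\]
where the outer equalities follow from Proposition~\ref{prop:free}.
\end{proof}

\subsubsection{Cancellation}

Trading a borrowed summand for many copies of the objects being compared is a familiar idea in resource theories~\cite{fritz}. Here the conclusion must be exact, and $S$ does not allow division by the number of copies. The next lemma gives a condition under which the trade still works.

\begin{lemma}[Cancellation]\label{lem:cancel}
Let $a\preceq a'$ in $S^Y$, and let $t_1,\dots,t_n\in S$ sum to $1$. Suppose that for each $i$ there is $\gamma_i\preceq\bar t_ia$ with $t_ia+\gamma_i\sim t_ia'+\gamma_i$. Then $a\sim a'$.
\end{lemma}
\begin{proof}
For all large $N$, the hypotheses give
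\begin{equation}\label{eq:local}
t_ia+N\bar t_ia\sim t_ia'+N\bar t_ia\qquad(1\le i\le n).
\end{equation}
Summing over $i$ shows that, again for all large $N$,
\begin{equation}\label{eq:global}
a+Na\sim a'+Na.
\end{equation}
Fix such an $N$. Since $a\preceq a'$, there is $D\ge2$ with the following property: every sum of at least $D-1$ vectors, each equal to $a$ or $a'$, is equivalent to $Na+\rho$ for some $\rho\in S^Y$. Indeed, a long sum contains many copies of $a$ or many copies of $a'$.

For a word $\omega\in\{1,\dots,n\}^D$, put $t_\omega=t_{\omega_1}\cdots t_{\omega_D}$, so that $\sum_\omega t_\omega=1$. Consider the sums $\sum_\omega t_\omega b_\omega$ with each $b_\omega\in\{a,a'\}$. They include $a$ and $a'$, so it suffices to show that changing a single $b_\omega$ preserves the class of the sum.
\begin{itemize}
\item Suppose $\omega$ is not constant. It has at least $D-1$ other rearrangements, all with coefficient $t_\omega$. Their summands together are equivalent to $t_\omega(Na+\rho)$. So \eqref{eq:global}, multiplied by $t_\omega$, allows the change.
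\item Suppose $\omega=i\cdots i$. For each $j\ne i$, there are $D$ words obtained by replacing one letter with $j$. Their summands together are equivalent to $t_i^{D-1}t_j(Na+\rho_j)$. Summing over $j\ne i$ provides the summand $t_i^{D-1}N\bar t_ia$. So \eqref{eq:local}, multiplied by $t_i^{D-1}$, allows the change.\qedhere
\end{itemize}
\end{proof}

\subsubsection{Completeness for arbitrary causal circuits}

\begin{lemma}[Entrywise reasoning]\label{lem:entry}
Let $a,a'\in S^Y$ each have entries summing to $1$. If $(a_y,a'_y)\in E$ for all $y$, then $a\sim a'$.
\end{lemma}
\begin{proof}
Sum the steps $a_j(a_ye_y+\bar a_ye_j)\sim a_j(a'_ye_y+\bar a'_ye_j)$ over all $y,j\in Y$. This gives
\[
|Y|\,a\sim a'+(|Y|-1)\,a.
\]
So $a'\preceq a$, and $a\preceq a'$ by symmetry.

We apply Lemma~\ref{lem:cancel} to the family $(a_ia'_j)_{i,j\in Y}$, which sums to $1$. Fix $t=a_ia'_j$. We claim that
\begin{equation}\label{eq:entry}
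a+2\bar te_i\sim a'+2\bar te_i.
\end{equation}
List the indices $y\ne i$, with $j$ last if $j\ne i$. For each in turn, replace $a_ye_y+\bar a_ye_i$ by $a'_ye_y+\bar a'_ye_i$. We must check that entry $i$ is at least $\bar a_y$ when this step is taken. If $I$ is the set of indices already treated, that entry is
\[
a_i+2\bar t+\sum_{l\in I}(a_l-a'_l).
\]
Since $j\notin I$, we have $\sum_{l\in I}a'_l\le\bar a'_j\le\bar t$. The entry is therefore at least $a_i+\bar t\ge1\ge\bar a_y$. Steps preserve the sum of the entries, so the process ends at $a'+2\bar te_i$. This proves~\eqref{eq:entry}.

Multiplying~\eqref{eq:entry} by $t$ gives $ta+\gamma\sim ta'+\gamma$ with $\gamma=2\bar t\,te_i\le2\bar ta$, as Lemma~\ref{lem:cancel} requires.
\end{proof}

\begin{theorem}[Completeness]\label{thm:causal}
For every $P$, the theory $\T_P$ and the valid coin identities axiomatise causal equivalence. If $P$ is closed, so do $\T_P$ and \textup{(Mix)}.
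\end{theorem}
\begin{proof}
If $\sem c=\sem d$, then corresponding entries of $\poly c$ and $\poly d$ form valid pairs. Lemmas~\ref{lem:entry} and~\ref{lem:lift} give the first claim.

For the second, it suffices to equate every causal $c:0\to1$ with some $\flip p$, where $p\in P\cup\{0,1\}$. Soundness then forces $p=\sem c(1)$, so all valid coin identities follow. We use induction on the number of tosses. If there are none, $\mathsf{Bool}$ suffices. Otherwise pick a toss $\flip r$, and let $c_1,c_0$ result from replacing it by $\flip1,\flip0$. Proposition~\ref{prop:free} gives $c=(\flip r\otimes c_1\otimes c_0);\gate{if}$. Now apply the induction hypothesis and (Mix).
\end{proof}

\subsubsection{Unknown biases}

Add coins $\flip\theta$, for $\theta$ in a set $\Theta$ of symbols. Call two circuits equivalent if their matrices agree for all values of the symbols in $(0,1)$.

\begin{proposition}\label{prop:symbolic}
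Let $P=R\cap(0,1)$, where $R\subseteq\mathbb R$ is a subring containing $1/2$. Then $\T_{P\cup\Theta}$ and the numerical instances of \textup{(Mix)} axiomatise equivalence of causal circuits with unknown biases.
\end{proposition}
\begin{proof}
Proposition~\ref{prop:free} and the three lemmas never use the values of the biases. So it suffices to derive each coin identity $(f,g)$ that holds for all values of the symbols. Let $E$ be the set of valid coin identities without symbols. These are derivable by Theorem~\ref{thm:causal}.

Write $[p]=(X_p,\bar X_p)$, with $X_0=0$ and $X_1=1$, and put $H=X_{1/2}$. For $p,q\in R\cap[0,1]$,
\[
[p]+[q]=(H[p]+\bar H[q])+(H[q]+\bar H[p])\sim2\,[(p+q)/2].
\]
Hence $[p]+[q]\sim[\min(1,p+q)]+[\max(0,p+q-1)]$. By repeating this, a sum $[p_1]+\dots+[p_n]$ becomes one with at most one bias outside $\{0,1\}$. So its class depends only on $n$ and $\sum_ip_i$.

Pad $\coin(f)$ and $\coin(g)$ to have the same symbolic tosses. Then $f=\sum_\omega\wt(\omega)f_\omega$, where $\omega$ ranges over the outcomes of those tosses and each $f_\omega$ is an event without symbols. Thus $(f,\bar f)\sim\sum_\omega\wt(\omega)[\ev f_\omega]$, and likewise for $g$. By linear independence of the Bernstein polynomials, $\ev f_\omega$ and $\ev g_\omega$ have the same sum over the outcomes of any given weight. So $(f,\bar f)\sim(g,\bar g)$, and Lemma~\ref{lem:lift} applies.
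\end{proof}

\section{Adding Observations}\label{sec:obs}

\subsection{Equational Theory}

Let $\gate{eq}$ be the Boolean circuit $(x,y)\mapsto(x\leftrightarrow y,\,x)$. The axioms for conditioning are
\begin{align}
\gate{cond}&=\gate{eq};(\obs\otimes\id_1),\tag{O1}\\
\gate{true};\obs&=\id_0,\tag{O2}\\
\obs\otimes\obs&=\gate{and};\obs,\tag{O3}\\
\gate{copy};(\obs\otimes\id_1)&=\obs;\gate{true}.\tag{O4}
\end{align}
They mention no coin, and are variants of laws for partial Boolean circuits in~\cite{bc2}. Normalisation is expressed separately, by
\begin{equation}
\coin(u);\obs=\id_0\qquad\text{for each event }u\ne0.\tag{Norm}
\end{equation}
If $P$ is closed, Theorem~\ref{thm:causal} and (O2) reduce this schema to $\flip p;\obs=\id_0$ for $p\in P$.

\begin{theorem}[Soundness]
\textup{(O1)--(O4)} hold for exact equivalence, and \textup{(Norm)} holds for projective equivalence.
\end{theorem}
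\begin{proof}
The two sides of each of (O1)--(O4) compute the same partial function. The left side of (Norm) denotes the positive scalar $\ev u$.
\end{proof}

\subsection{Completeness}

We reduce to the causal case by the usual device of recording failure on an extra wire.

\begin{theorem}[Completeness]\label{thm:obs}
Take any axiomatisation of causal equivalence over $P$. Adding \textup{(O1)--(O4)} gives an axiomatisation of exact equivalence. Adding \textup{(Norm)} as well gives one of projective equivalence.
\end{theorem}
\begin{proof}
Let $c:m\to n$. Rewrite each of its $\gate{cond}$ gates once by (O1), and slide the resulting $\obs$ blocks to the end. By (O2) and (O3), we may assume there is exactly one. So $c=c';(\obs\otimes\id_n)$ with $c'$ causal.

Let $\mu(g,y_1,\dots,y_n)=(g,g\wedge y_1,\dots,g\wedge y_n)$. By (O4) and $\mathsf{Bool}$, we have $\mu;(\obs\otimes\id_n)=\obs\otimes\id_n$. Hence $c=\hat c;(\obs\otimes\id_n)$ for the causal circuit $\hat c=c';\mu$. Its matrix satisfies
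\[
\sem{\hat c}(1,y|x)=\sem c(y|x),\qquad \sem{\hat c}(0,0^n|x)=1-\sum_y\sem c(y|x),
\]
and its other entries vanish. If $\sem c=\sem d$, then $\hat c=\hat d$ is derivable by causal completeness, and so is $c=d$.

Now suppose $\sem c=\lambda\sem d$ with $\lambda>0$. If both matrices vanish, the first part applies. Otherwise choose corresponding non-zero entries $u$ of $\poly c$ and $v$ of $\poly d$. They are events, being entries of $\poly{\hat c}$ and $\poly{\hat d}$, and $\ev u=\lambda\ev v$. So $(\coin(v);\obs)\otimes c$ and $(\coin(u);\obs)\otimes d$ are exactly equivalent, hence provably equal. Finally, (Norm) removes the two scalars.
\end{proof}

The argument for exact equivalence applies unchanged to circuits with unknown biases.

\begin{example}
For the programs of Example~\ref{ex:vn}, put $h=X_\theta\bar X_\theta$ and $H=X_{1/2}$. Once failure is recorded, both give it the weight $1-2h$. The weights of the two successful outputs are
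\[
h(H,\bar H)+h(\bar H,H)\qquad\text{and}\qquad h(H,\bar H)+h(H,\bar H)
\]
respectively. These differ by one step, for the coin identity $\flip{1/2};\gate{not}=\flip{1/2}$.
\end{example}

\section{Finite Axiomatisations}\label{sec:finite}

Unless stated otherwise, $P$ is now finite, with variables $X_1,\dots,X_k$. Then $\T_P$ is finite. By Theorems~\ref{thm:causal} and~\ref{thm:obs}, causal and exact equivalence are finitely axiomatisable as soon as finitely many valid coin identities imply all the others.

\subsection{Equational Theory}

Let $J\subseteq A$ be the ideal generated by the differences $v-u$ of all valid pairs of events.

\begin{definition}
A set $E$ of valid coin identities is \emph{adequate} if the following hold.
\begin{enumerate}
\item[(H1)] The differences $v-u$, for $(u,v)\in E$, generate $J$.
\item[(H2)] For each variable $X$ there is $w\ge X\bar X$ with this property: for every literal $z$, there are $N\in\mathbb N$ and finitely many pairs $(u_j,v_j)\in E$ such that
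\[
u_j\le Nzw\ \text{ for all }j,\qquad w\le N\Bigl(zw+\sum_jv_j\Bigr).
\]
\end{enumerate}
\end{definition}

Condition (H1) supplies derivations that may use subtraction. Condition (H2) will supply the mass needed to avoid it.

\begin{proposition}\label{prop:adequate}
If $P$ consists of algebraic numbers, it has a finite adequate set. For every finite $P$ there is $q\in(0,1)$ such that $P\cup\{q\}$ has a finite adequate set.
\end{proposition}
\begin{proof}
Suppose first that for every literal $z$,
\begin{equation}\label{eq:arch}
\ev(nz)=\ev(1+s)\qquad\text{for some }n\in\mathbb N\text{ and }s\in S.
\end{equation}
Given $X$ and $z$, choose $K\ge2$ with $nz\le K$ and $1+s\le K$. For $0<j<K$, put $m_j=X^j\bar X^{K-j}$. Expanding $(X+\bar X)^K$ shows that $Km_j\le1$. So $(nzm_j,(1+s)m_j)$ is a valid pair of events. These pairs satisfy (H2) with $w=X\bar X=\sum_j\binom{K-2}{j-1}m_j$. By Hilbert's basis theorem, finitely many further pairs give (H1).

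It remains to check~\eqref{eq:arch}. If $\ev z$ is algebraic, then, being non-zero, it is a root of an integer polynomial $\lambda+Zh(Z)$ with $\lambda\ge1$. Choose $n$ with $n+h(z)\in S$, and take $s=\lambda-1+z(n+h(z))$.

For arbitrary finite $P$ and a large integer $n$, there is $q\in(0,1)\setminus P$ with
\[
q(1-q)\prod_{p\in P}p(1-p)=1/n.
\]
Given a literal $z$ of $P\cup\{q\}$, let $m$ be the product of all the other literals. Then $\ev(nzm)=1$, so we can take $s=nz\bar m$.
\end{proof}

\begin{example}\label{ex:single}
In each of the following cases, a single identity is adequate.
\begin{itemize}
\item For $P=\{1/2\}$, take $(X,\bar X)$. Its difference generates $\ker\ev$, and (H2) holds with $w=1$.
\item For $P=\{(\sqrt5-1)/2\}$, take $(X^2,\bar X)$. Its difference again generates $\ker\ev$. Condition (H2) holds with $w=1$, since $1=X+\bar X$ and $1\le2(\bar X+X^2)$.
\item For $P=\{1/3\}$, take the identity $(2X\bar X,\bar X^2)$ of Example~\ref{ex:third}. By Gauss's lemma, the difference of any valid pair is divisible by $1-3X$ in $\mathbb Z[X]$. Its value at $X=1$ is thus even and lies in $\{-1,0,1\}$, so it is zero. Hence $J$ is generated by $(1-3X)\bar X=\bar X^2-2X\bar X$. Condition (H2) holds with $w=\bar X=X\bar X+\bar X^2$.
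\end{itemize}
\end{example}

\subsection{Completeness}

We will apply the cancellation lemma to a family indexed by the \emph{vertices} $\nu\in\{0,1\}^k$. Given $\nu$, let $z_i\in\{X_i,\bar X_i\}$ be the literal vanishing at $\nu$, and put $t_\nu=\prod_i\bar z_i$. Then
\[
\sum_\nu t_\nu=1\qquad\text{and}\qquad z_i\le\bar t_\nu\le z_1+\dots+z_k.
\]
Elements of $S$ take values in $\mathbb N$ at $\nu$, so events take the value $0$ or $1$. The \emph{linear coefficients} of $f\in A$ at $\nu$ are the coefficients of $z_1,\dots,z_k$ when $f$ is written as a polynomial in the $z_i$.

\begin{lemma}\label{lem:vertex}
Let $f\in A$ and $t=t_\nu$.
\begin{enumerate}
\item If $f(\nu)\ge0$, then $f+N\bar t\in S$ for large $N$.
\item If $f(\nu)$ and the linear coefficients of $f$ are non-negative, then $f+N\bar t^{\,2}\in S$ for large $N$.
\item If $f\in S$ and $f(\nu)=0$, then the linear coefficients of $f$ are non-negative.
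\end{enumerate}
\end{lemma}
\begin{proof}
A product of at least $r$ factors from $z_1,\dots,z_k$ lies between $0$ and $\bar t^{\,r}$. This gives the first two claims. In the third, each weight in a sum representing $f$ has a factor $z_i$, so its linear part is $z_i$ or $0$.
\end{proof}

\begin{theorem}[Completeness]\label{thm:adequate}
If $E$ is adequate, then $\T_P+E$ axiomatises causal equivalence.
\end{theorem}
\begin{proof}
Let $(f,g)$ be a valid pair, and put $a=(f,\bar f)$ and $a'=(g,\bar g)$. By Lemma~\ref{lem:lift} and Theorem~\ref{thm:causal}, it suffices to prove $a\sim a'$. If any of the four entries is zero, then $f=g$. So assume that none is.

We will show that for every vertex $\nu$, with $t=t_\nu$:
\begin{enumerate}
\item[(a)] $ta'\preceq a$;
\item[(b)] $a+\gamma\sim a'+\gamma$ for some $\gamma\in S^2$ with $t\gamma\preceq\bar ta$.
\end{enumerate}
Summing (a) over the vertices gives $a'\preceq a$, and $a\preceq a'$ follows by symmetry. Multiplying (b) by $t$ gives the other hypothesis of Lemma~\ref{lem:cancel}, which then concludes the proof.

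\smallskip\noindent\emph{Step 1: $X\bar X\,(1,1)\preceq a$ for each variable $X$.}
Let $y,y'$ be the two indices, in either order, and put $F_y=\{h\in S:he_y\preceq a\}$. Take $w$ from (H2). For every literal $z$ we claim that
\begin{equation}\label{eq:strip}
h\in F_{y'}\ \text{ and }\ hzw\in F_y\quad\Longrightarrow\quad hw\in F_y.
\end{equation}
Indeed, with the pairs from (H2), $a$ dominates each $h(u_je_y+\bar u_je_{y'})$. One step shows that $hv_j\in F_y$, and the second inequality of (H2) gives $hw\in F_y$.

Since $a_y\ne0$, the set $F_y$ contains some weight $m$, and therefore contains $a_{y'}mw$. All multiples of $a_{y'}$ by weights lie in $F_{y'}$. So~\eqref{eq:strip} removes the literals of $m$ one at a time, giving $a_{y'}w\in F_y$. As $a_yw\in F_y$ too, we get $w\in F_y$ and hence $X\bar X\in F_y$.

\smallskip\noindent\emph{Step 2: a derivation with subtraction.}
Fix $\nu$. Exchanging the two indices if necessary, assume $f(\nu)=0$. Then $f\le N\bar t$ for large $N$, by Lemma~\ref{lem:vertex}. We have $t\bar t\le\sum_iX_i\bar X_i$ and $t=t\bar f+tf\le\bar f+Nt\bar t$. So Step~1 gives
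\begin{equation}\label{eq:supply}
t\,(\bar t,1)\preceq a.
\end{equation}
Every polynomial is an integer combination of weights. By (H1) and the symmetry of $E$, we can therefore write
\begin{equation}\label{eq:chain}
g-f=\sum_{j=1}^{\ell}h_j(v_j-u_j)
\end{equation}
with weights $h_j$ and pairs $(u_j,v_j)\in E$. Replacing $(u_j,v_j)$ by $(\bar v_j,\bar u_j)$ leaves its difference unchanged. So we may assume that no pair in~\eqref{eq:chain} has $u_j(\nu)=v_j(\nu)=1$.

Let $f_j$ be $f$ plus the first $j$ terms of~\eqref{eq:chain}, and define the \emph{remainders}
\[
\rho_j=(f_{j-1},\bar f_{j-1})-h_j(u_j,\bar u_j)=(f_j,\bar f_j)-h_j(v_j,\bar v_j)\in A^2.
\]
If $\rho_j+\gamma\in S^2$ for all $j$, then $\ell$ steps lead from $a+\gamma$ to $a'+\gamma$.

\smallskip\noindent\emph{Step 3: choosing $\gamma$.} There are two cases.

\emph{Case 1: some $(u,v)\in E$ has $u(\nu)=0$ and $v(\nu)=1$.}
Then $(u,\bar u)\le N(\bar t,1)$, so~\eqref{eq:supply} and one step give $t(v,\bar v)\preceq a$. Since $1\le v+N\bar t$, a second use of~\eqref{eq:supply} gives $t(1,1)\preceq a$. This implies (a).

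Each term of~\eqref{eq:chain} has value $0$, $1$ or $-1$ at $\nu$, and their total is $g(\nu)\in\{0,1\}$. Put the terms of value $0$ first, and let the rest alternate, starting with $1$. Then every $f_j(\nu)$ is $0$ or $1$, and $u_j(\nu)=f_{j-1}(\nu)$ whenever $h_j(\nu)=1$. So both entries of every remainder are non-negative at $\nu$. By Lemma~\ref{lem:vertex} we can take $\gamma=N(\bar t,\bar t)$. Then $t\gamma=N\bar t\cdot t(1,1)\preceq\bar ta$, which proves (b).

\emph{Case 2: every $(u,v)\in E$ has $u(\nu)=v(\nu)$.}
Then $g(\nu)=0$, so $a'\le N(\bar t,1)$, and (a) follows from~\eqref{eq:supply}.

Consider the pairs $(u,v)$ that (H2) provides for $X=X_i$ and $z=z_i$. Since $u\le Nz_iw$, each $u$ vanishes at $\nu$, and hence so does each $v$. The second inequality of (H2) then gives $w(\nu)=0$, so $z_iw$ has no linear terms. By Lemma~\ref{lem:vertex}(3), applied to $u$ and $Nz_iw-u$, no $u$ has linear terms. The same lemma and the inequality $X_i\bar X_i\le N(z_iw+\sum v)$ show that $z_i$ has a positive coefficient in $\sum v$.

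Collect these pairs, for all $i$, in a list $L$. Each difference $v-u$ from $L$ has non-negative linear coefficients, and their sum has all $k$ linear coefficients positive. Now lengthen~\eqref{eq:chain}, using the weight $1$ for all new terms: put $M$ copies of $L$ at the start, and $M$ copies of the reversed pairs $(v,u)$ at the end. The total is unchanged.

At $\nu$, the first entry of each remainder vanishes and the second is non-negative. For a new term coming from $(u,v)\in L$, the first entry is $f-u$ or $g-u$, plus a sum of differences from $L$. Its linear coefficients are therefore non-negative. For an original term, the first entry has gained $M\sum_L(v-u)$, so the same holds once $M$ is large. By Lemma~\ref{lem:vertex} we can take $\gamma=N(\bar t^{\,2},\bar t)$. Then $t\gamma=N\bar t\cdot t(\bar t,1)\preceq\bar ta$ by~\eqref{eq:supply}, which proves (b).
\end{proof}

Part~2 of the Main Theorem follows from Proposition~\ref{prop:adequate} and Theorems~\ref{thm:adequate} and~\ref{thm:obs}, except when $P$ is a single transcendental number. In that case $\ev$ is injective, so $\T_P$ is already complete for causal circuits by Proposition~\ref{prop:free}, and Theorem~\ref{thm:obs} applies again. Theorem~\ref{thm:adequate} and Example~\ref{ex:single} also prove the claim made in Example~\ref{ex:third}.

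\subsection{Limits of Finite Axiomatisation}

We now show that the additional coin cannot always be omitted. The polynomial $Z^3-6Z^2+5Z-1$ has no rational root, and its signs alternate at $0,\frac12,1,6$. So it is irreducible and has three positive roots. Let $\alpha\in(0,\frac12)$ be the smallest.

\begin{theorem}\label{thm:pair}
Let $\tau\in(0,1)$ be transcendental and $P=\{\tau,\alpha\tau\}$. No finite set of equations between exactly equivalent circuits derives all valid coin identities. Hence neither causal nor exact equivalence is finitely axiomatisable over $P$.
\end{theorem}
\begin{proof}
Let $X_1,X_2$ be the variables of $\tau,\alpha\tau$. For non-zero $f\in S$, let $\ini(f)$ be its homogeneous part of lowest degree, and call that degree the \emph{order} of $f$. The lowest part of a weight has the form $X_1^iX_2^j$. So $\ini(f)$ has non-negative coefficients, and lowest parts never cancel in sums.

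Fix a finite set of exactly valid equations. Let $K$ bound the orders of the non-zero polynomial entries of their two sides. Call $f\in S\setminus\{0\}$ \emph{sparse} if the exponents of $X_2$ in any two distinct terms of $\ini(f)$ differ by more than $K$.

\emph{We claim that derivations preserve the lowest part of a sparse entry.} One use of an equation replaces a circuit $c_1;(l\otimes\id);c_2$ by $c_1;(r\otimes\id);c_2$, where $l$ and $r$ are its two sides in either order. A polynomial entry $f$ and its replacement $f'$ therefore have the form
\[
f=\sum_ih_il_i,\qquad f'=\sum_ih_ir_i,
\]
where $h_i\in S$ and $l_i,r_i$ are corresponding entries of $\poly l,\poly r$. Since $\tau$ is transcendental over $\mathbb Q(\alpha)$, validity gives $l_i(Z,\alpha Z)=r_i(Z,\alpha Z)$ as polynomials in $Z$. Thus $l_i$ and $r_i$ are both zero, or they have the same order and
\begin{equation}\label{eq:lowest}
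\ini(l_i)(1,\alpha)=\ini(r_i)(1,\alpha).
\end{equation}
Consequently $\ini(f)=\sum_{i\in I}\ini(h_i)\ini(l_i)$ and $\ini(f')=\sum_{i\in I}\ini(h_i)\ini(r_i)$, where the same set $I$ indexes the non-zero summands of least order.

Suppose $f$ is sparse, and let $i\in I$. Then $\ini(l_i)$ has only one term, since two would produce terms of $\ini(f)$ whose exponents differ by at most $K$. So the integer polynomial $\ini(r_i)(1,Z)-\ini(l_i)(1,Z)$ has at most one negative coefficient, and hence at most two sign changes. By~\eqref{eq:lowest} it vanishes at all three conjugates of $\alpha$, which are positive. By Descartes' rule of signs it is zero. So $\ini(r_i)=\ini(l_i)$, and $\ini(f')=\ini(f)$. In particular $f'$ is again sparse, and the claim follows by induction on derivations.

Now let $n=K+1$. Since $\alpha$ is cubic, there are integers $\lambda_0,\dots,\lambda_3$, not all zero, with $\sum_j\lambda_j\alpha^{jn}=0$. Separate the positive and negative terms in
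\[
\sum_{j=0}^3\lambda_jX_1^{(3-j)n}X_2^{jn}=F_+-F_-.
\]
Both parts are non-zero, and $\ev F_+=\ev F_-$. Choose $m$ with $F_\pm\le2^m$. Since $2X_1\bar X_1\le1$, the polynomials $(X_1\bar X_1)^mF_\pm$ form a valid pair of events. They are sparse and have different lowest parts $X_1^mF_\pm$. By the claim, this coin identity is not derivable.
\end{proof}

For projective equivalence we use Lang's theorem on unit equations~\cite{lang}: if $\Gamma$ is a finitely generated subgroup of $\mathbb C^\times$, then $x+y=1$ has only finitely many solutions with $x,y\in\Gamma$.

\begin{theorem}\label{thm:proj}
For every non-empty $P\subseteq(0,1)$, finite or not, projective equivalence has no finite axiomatisation.
\end{theorem}
\begin{proof}
Given finitely many sound equations $l_i=r_i$, choose $\lambda_i>0$ with $\sem{l_i}=\lambda_i\sem{r_i}$. Let $\Gamma$ be the group generated by the $\lambda_i$. Proportionality by a factor in $\Gamma$ is a congruence containing these equations, so it contains all their consequences. If they were complete, they would derive (Norm), and $\Gamma$ would contain $\ev u$ for every non-zero event $u$. For $p\in P$, it would then contain $p^n$ and $1-p^n$ for all $n\ge1$. This contradicts Lang's theorem.
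\end{proof}

\section{Conclusion and Future Work}

Over any set of coins, equivalence of probabilistic circuits reduces equationally to identities between single random bits. Over a subring of the reals, one division-free schema generates those identities. Over finitely many algebraic biases, finitely many equations do. Theorems~\ref{thm:pair} and~\ref{thm:proj} show that finite axiomatisability extends neither to all finite sets of coins nor to the normalised semantics.

Two questions remain. First, our conditions for finite axiomatisability are sufficient but not necessary. We do not know whether, for finite $P$, it is equivalent to finite presentability of the semiring $\ev(S)$. Second, Hilbert's basis theorem gives no bound on the size of the axioms, and the cancellation lemma produces long derivations. It would be useful to have small explicit theories, like those of Example~\ref{ex:single}, for all finite sets of rational biases.

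\end{document}
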